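# A short proof of the selection principle for linear-quadratic potential mean field games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cecchin and Dianetti proved that, in a class of nonconvex linear-quadratic potential games, the empirical means of open-loop Nash equilibria select the minimizers of a deterministic control problem. We give a short, self-contained proof of all four parts of their theorem, under the same assumptions. The main tool is the inequality $|\nabla\varphi|^2\le 2\Lambda\varphi$ for a nonnegative function with $\Lambda$-Lipschitz gradient. Applied to the excess cost of a control, it gives existence, uniqueness and optimality for the averaged Nash system at once. The limit then follows from a pathwise comparison of costs, and holds in a stronger sense than previously known.

## 1. The theorem

### The game

Fix $T>0$, $\sigma>0$ and $b\in\mathbb R^{d\times d}$. Let $W^1,\dots,W^N$ be $d$-dimensional Brownian motions and $\xi^1,\dots,\xi^N$ square-integrable initial states, all independent. Let $(\mathcal F_s)$ be the augmented filtration they generate. A *control* is a square-integrable, progressively measurable, $\mathbb R^d$-valued process. A bar denotes the average over players.

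Player $i$ chooses a control $\alpha^i$, has state $dX^i_s=(bX^i_s+\alpha^i_s)\,ds+\sigma\,dW^i_s$ with $X^i_0=\xi^i$, and minimizes
$$
\tfrac12\,\mathbb E\Big[\int_0^T\big(|\alpha^i_s|^2+|X^i_s+\nabla f(\bar X_s)|^2\big)ds+|X^i_T+\nabla g(\bar X_T)|^2\Big].
$$
As in [CD], we assume that $f\in C^2(\mathbb R^d)$, that $\nabla f(y)$, $\nabla^2f(y)$ and $\nabla^2f(y)y$ are bounded and Lipschitz, and that the same holds for $g$. Put
$$
f_N=f+\tfrac1N\big(\tfrac12|\nabla f|^2+y\cdot\nabla f-f\big),\qquad F=\tfrac12|y|^2+f,\qquad F_N=\tfrac12|y|^2+f_N,
$$
and define $g_N,G,G_N$ likewise. Since $\nabla f_N=\nabla f+\frac1N\nabla^2f\,(y+\nabla f)$,
$$
\nabla f_N\text{ is bounded and Lipschitz},\qquad |f_N(0)-f(0)|+\|\nabla f_N-\nabla f\|_\infty\le C/N, \tag{1}
$$
and likewise for $g_N$. In particular $F,G,F_N,G_N$ are bounded below, uniformly in $N$.

For a continuous path $m$, let
$$
p^N_s(m)=e^{(T-s)b^\top}\nabla G_N(m_T)+\int_s^Te^{(r-s)b^\top}\nabla F_N(m_r)\,dr,
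$$
and let $p_s(m)$ be the same expression with $F,G$. Set $\varepsilon=\sigma/\sqrt N$ and $B=N^{-1/2}\sum_iW^i$. The *averaged Nash system*, started at time $t$ from $\xi\in L^2(\mathcal F_t)$, is
$$
dm_s=(bm_s-\eta_s)\,ds+\varepsilon\,dB_s,\qquad m_t=\xi,\qquad \eta_s=\mathbb E[\,p^N_s(m)\mid\mathcal F_s]. \tag{S}
$$
A solution is a continuous adapted pair with $\mathbb E\int_t^T|\eta_s|^2ds<\infty$. The last equation is the integrated form of the backward SDE in [CD],
$$
d\eta_s=-(b^\top\eta_s+\nabla F_N(m_s))\,ds+\textstyle\sum_j\zeta^j_s\,dW^j_s,\qquad \eta_T=\nabla G_N(m_T).
$$

Every open-loop Nash equilibrium gives a solution of (S). Indeed, the $x_i$-gradient of $\frac12|x_i+\nabla f(\bar x)|^2$ is $(I+\frac1N\nabla^2f(\bar x))(x_i+\nabla f(\bar x))$. Its average over $i$ is $\nabla F_N(\bar x)$, and similarly for $g$. At an equilibrium, the derivative of player $i$'s cost in $\alpha^i$ vanishes. This says that $-\alpha^i$ is given by the last formula in (S), with these individual gradients in place of $\nabla F_N,\nabla G_N$. Averaging shows that $(\bar X,-\bar\alpha)$ solves (S) from $(0,\bar\xi)$.

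### The limit problem

Write $\|\cdot\|$ for the norm of $L^2([t,T];\mathbb R^d)$. For $\beta$ in this space, let
$$
J(t,x;\beta)=\int_t^T\big(\tfrac12|\beta_s|^2+F(m_s)\big)ds+G(m_T),\qquad \dot m=bm+\beta,\quad m_t=x,
$$
and let $v(t,x)=\inf_\beta J(t,x;\beta)$. Given $(t,x)$, let $\mathcal M$ be the set of minimizers and $\mathcal K$ the set of corresponding pairs $(m,\eta)=(m,-\beta)$.

On pairs of continuous paths we use the norm
$$
\|(m,\eta)\|_*=\|m\|_\infty+\|\eta\|+|\eta_T|.
$$
The topology in [CD], on continuous $m$ and càdlàg $\eta$, is coarser. It is uniform convergence for $m$ and convergence in the measure $ds+\delta_T$ (the pseudo-path topology) for $\eta$.

**Theorem.** *Let $(t,x)\in[0,T)\times\mathbb R^d$, and let $\xi_N\in L^2(\mathcal F_t)$ converge to $x$ in $L^2$. For every $N$, system (S) started from $(t,\xi_N)$ has a unique solution $Z_N=(m^N,\eta^N)$. It satisfies $\eta^N_s=u^N(s,m^N_s)$ for a continuous function $u^N$, the decoupling field, which does not depend on the initial data. The set $\mathcal K$ is nonempty and compact, and*
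$$
\mathbb E\big[\operatorname{dist}_*(Z_N,\mathcal K)^2\big]\longrightarrow0. \tag{2}
$$
*Moreover, both for $\|\cdot\|_*$ and for the topology of [CD]:*

1. *The sequence $(Z_N)$ is tight.*
2. *Every limit point in distribution is supported on $\mathcal K$.*
3. *The following are equivalent: (a) the minimizer is unique and $Z_N$ converges to it; (b) $v$ is differentiable at $(t,x)$; (c) $v(t,\cdot)$ is differentiable at $x$.*
4. *$u^N(t,x)\to\nabla_xv(t,x)$ whenever $v(t,\cdot)$ is differentiable at $x$, including when $t=T$. For each $t$, this covers almost every $x$.*

Taking $t=0$ and $\xi_N=\bar\xi$ in parts 1–3, together with part 4, gives the main theorem of [CD] (their Theorem 8). Existence of Nash equilibria is a separate statement ([CD, Theorem 3]), which we neither use nor reprove.

## 2. Previous work and what is new

Selection by the $N$-player limit was first proved for a one-dimensional linear-quadratic example [DF] and for a two-state example [CDFP]. Parts 1–4 above are due to Cecchin and Dianetti [CD]. So is the observation that (S) is the first-order condition of a control problem with costs $F_N,G_N$.

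Since then, Guo, Wang and Zhang [GWZ] have studied limits of equilibria selected by minimizing an $\alpha$-potential. Daudin, Jackson and Seeger [DJS] have proved selection, with a rate, beyond the linear-quadratic setting. They require submodular costs and generic initial conditions, so their result does not contain the theorem above. I know of no proof of it other than that of [CD].

The contribution here is a simpler proof, which includes all the supporting results.

| Step | In [CD] | Here |
|---|---|---|
| (S) is well posed | Delarue's theorem on nondegenerate FBSDEs [De], which rests on gradient estimates for quasilinear parabolic systems | One inequality (Lemma 2) and Gronwall's lemma |
| Its solution is optimal | Maximum principle for an optimal control, plus uniqueness | The same argument |
| Decoupling field | Interior parabolic regularity | The same argument |
| Parts 1 and 2 | Aldous and Meyer–Zheng criteria, Skorokhod representation | Pathwise comparison of costs |
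| Part 3 | Theorems of Cannarsa–Sinestrari and Cannarsa–Frankowska | A direct envelope argument |
| Part 4 | Itô–Tanaka formula | Taking expectations in (S) |

The mean-square convergence (2) and the rate (10) for the cost are by-products that do not appear in [CD].

Several ingredients are classical. The logarithmic transform is due to Hopf and Cole, and in control theory to Fleming [F]. The Riccati substitution is used in [DF, CD]. Comparing $\eta$ with a candidate decoupling field is the idea of [MPY], and the envelope argument is Danskin's [Da]. Related global optimality results for feedback controls appear in [ZL]. The new step is Lemma 2, which makes the comparison without any equation for the decoupling field.

Besides basic analysis and Itô calculus, we use two textbook facts.

**(R)** The Riccati equation $\dot P=P^2-Pb-b^\top P-I$, $P_T=I$, has a symmetric solution on $[0,T]$. See [YZ, Ch. 6].

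**(FK)** Let $A_s$ be a continuous matrix function, and let $dX_s=A_sX_s\,ds+\varepsilon\,dB_s$ with $X_t=x$. Let $c,h$ be smooth and constant outside a compact set. Then $\psi(t,x)=\mathbb E[h(X_T)\exp(-\int_t^Tc(X_s)ds)]$ is $C^{1,2}$ and solves $\partial_t\psi+\frac{\varepsilon^2}2\Delta\psi+A_tx\cdot\nabla\psi=c\psi$. This is the Feynman–Kac formula; see [K, Ch. 2].

## 3. The averaged system has one solution, and it is optimal

In this section $N$ is fixed, and constants may depend on it. For a control $\beta$ and an initial state $y$, define the random cost
$$
J_N(t,y;\beta)=\int_t^T\big(\tfrac12|\beta_s|^2+F_N(m_s)\big)ds+G_N(m_T),\qquad dm_s=(bm_s+\beta_s)\,ds+\varepsilon\,dB_s,\quad m_t=y.
$$
The state equation is solved path by path. Adding $h$ to $y$ adds $e^{(s-t)b}h$ to $m_s$. Hence, along the respective trajectories,
$$
\nabla_yJ_N(t,y;\beta)=p^N_t(m),\qquad \nabla_xJ(t,x;\beta)=p_t(m). \tag{3}
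$$
Both gradients are Lipschitz in the initial state, uniformly in $t,\beta,\omega$.

**Lemma 1.** *There is a function $V$ on $[0,T]\times\mathbb R^d$ with $V(T,\cdot)=G_N$, such that $V$ and $\nabla V$ are continuous, $\nabla V(t,\cdot)$ is Lipschitz uniformly in $t$, and*
$$
\mathbb E\big[J_N(t,y;\beta)-V(t,y)\big]=\tfrac12\,\mathbb E\int_t^T|\beta_s+\nabla V(s,m_s)|^2ds \tag{4}
$$
*for every $t$, every $y\in L^2(\mathcal F_t)$ and every control $\beta$.*

*Proof.* Take $P$ from (R), and let $dX_s=(b-P_s)X_s\,ds+\varepsilon\,dB_s$ with $X_t=x$. Define
$$
\Psi=\int_t^Tf_N(X_s)\,ds+g_N(X_T),\qquad w(t,x)=-\varepsilon^2\log\mathbb E\,e^{-\Psi/\varepsilon^2},
$$
$$
V(t,x)=\tfrac12x\cdot P_tx+\tfrac{\varepsilon^2}2\int_t^T\operatorname{tr}P_s\,ds+w(t,x).
$$

Suppose first that $f_N,g_N\in C_c^\infty$. Let $L$ bound their values at $0$ and their first and second derivatives. The process $X$ is affine in $x$, with a bounded deterministic linear part. So $|\nabla\Psi|+|\nabla^2\Psi|\le C$ and $|\Psi|\le C(1+|x|+\|B\|_\infty)$, and $\|B\|_\infty$ has all exponential moments. Let $Q$ be the probability with density proportional to $e^{-\Psi/\varepsilon^2}$. Differentiating under the expectation gives
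$$
\nabla w=\mathbb E_Q[\nabla\Psi],\qquad \nabla^2w=\mathbb E_Q[\nabla^2\Psi]-\varepsilon^{-2}\operatorname{Cov}_Q(\nabla\Psi).
$$
Thus $w(t,0)$, $\nabla w$ and $\nabla^2w$ are bounded by a constant that depends on $f_N,g_N$ only through $L$.

By (FK) applied to $e^{-w/\varepsilon^2}$,
$$
\partial_tw+\tfrac{\varepsilon^2}2\Delta w+(b-P_t)x\cdot\nabla w-\tfrac12|\nabla w|^2+f_N=0 .
$$
With (R), this becomes
$$
\partial_tV+\tfrac{\varepsilon^2}2\Delta V+bx\cdot\nabla V-\tfrac12|\nabla V|^2+F_N=0,\qquad V(T,\cdot)=G_N .
$$
Itô's formula now gives
$$
dV(s,m_s)+\big(\tfrac12|\beta_s|^2+F_N(m_s)\big)ds=\tfrac12|\beta_s+\nabla V(s,m_s)|^2ds+\varepsilon\nabla V(s,m_s)\cdot dB_s .
$$
Since $\nabla V$ grows linearly and $\mathbb E\|m\|_\infty^2<\infty$, taking expectations yields (4).

In general, mollify $f_N,g_N$ at scale $1/k$ and multiply by $\chi(\cdot/k)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. By (1), these approximations admit a common $L$. They converge locally uniformly, together with their gradients. By dominated convergence in the formulas for $w$ and $\nabla w$, the functions $V,\nabla V$ are continuous and are the pointwise limits of their approximations. The growth and Lipschitz bounds are uniform in $k$, so they hold in the limit. The state $m$ does not depend on $k$, so (4) also passes to the limit by dominated convergence. ∎

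The next lemma is the key step. If the adjoint process differs from $\nabla V$, we can lower the excess cost (4) by moving the initial state. But the excess cost cannot become negative.

**Lemma 2.** *There is a constant $\Lambda$ such that, for every control $\beta$ with state $m$ as in Lemma 1 and every $s\in[t,T]$,*
$$
\mathbb E\,\big|\,\mathbb E[p^N_s(m)\mid\mathcal F_s]-\nabla V(s,m_s)\big|^2\le\Lambda\int_s^T\mathbb E\,|\beta_r+\nabla V(r,m_r)|^2\,dr. \tag{5}
$$

*Proof.* Keep the process $\beta$ fixed, and put $\varphi(y)=J_N(s,y;\beta)-V(s,y)$. This random function has a $\Lambda$-Lipschitz gradient, with $\Lambda>0$ independent of $s,\beta,\omega$. Let $D=\mathbb E[\nabla\varphi(m_s)\mid\mathcal F_s]$. By (3), the left side of (5) is $\mathbb E|D|^2$.

Since $m_s-D/\Lambda\in L^2(\mathcal F_s)$, identity (4) and Taylor's inequality give
$$
0\le\mathbb E\,\varphi(m_s-D/\Lambda)\le\mathbb E\Big[\varphi(m_s)-\frac{\nabla\varphi(m_s)\cdot D}\Lambda+\frac{|D|^2}{2\Lambda}\Big]=\mathbb E\,\varphi(m_s)-\frac{\mathbb E|D|^2}{2\Lambda}.
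$$
By (4) again, $2\Lambda\,\mathbb E\,\varphi(m_s)$ is the right side of (5). ∎

**Corollary 3.** *System (S) has a unique solution. It satisfies $\eta_s=\nabla V(s,m_s)$, so that $u^N=\nabla V$. The control $-\eta$ minimizes $\mathbb EJ_N(t,\xi;\cdot)$.*

*Proof.* The Lipschitz SDE
$$
dm_s=(bm_s-\nabla V(s,m_s))\,ds+\varepsilon\,dB_s,\qquad m_t=\xi,
$$
has a unique solution. For $\beta_s=-\nabla V(s,m_s)$, the right sides of (4) and (5) vanish. So $\beta$ is optimal by (4), and $(m,-\beta)$ solves (S) by (5).

Conversely, let $(m,\eta)$ solve (S). The function $e(s)=\mathbb E|\eta_s-\nabla V(s,m_s)|^2$ is integrable, and (5) with $\beta=-\eta$ reads $e(s)\le\Lambda\int_s^Te(r)\,dr$. Gronwall's lemma gives $e=0$. Hence $(m,\eta)$ is the solution just constructed. ∎

## 4. The deterministic problem

Fix $(t,x)$ with $t<T$, and abbreviate $J(\beta)=J(t,x;\beta)$ and $v=v(t,x)$. The facts in this section are classical, and we include their proofs.

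**Lemma 4.** *Every minimizing sequence has a subsequence converging in $L^2$ to a minimizer. Every $(m,\eta)\in\mathcal K$ satisfies $\eta_s=p_s(m)$, and $\mathcal K$ is nonempty and compact. For each $\rho>0$ there is $C_\rho$ such that*
$$
\operatorname{dist}(\beta,\mathcal M)^2\le\rho+C_\rho\,(J(\beta)-v)\qquad\text{for all }\beta\in L^2. \tag{6}
$$

*Proof.* Since $J(\beta)\ge\frac12\|\beta\|^2-C$, a minimizing sequence has a weakly convergent subsequence $\beta_n\rightharpoonup\beta$. The trajectories converge pointwise and boundedly, so the terms of $J$ involving $F$ and $G$ converge. As $J(\beta_n)\to v\le J(\beta)$, we get $\lim\|\beta_n\|\le\|\beta\|$. The convergence is therefore strong, and $J(\beta)=v$. In particular $\mathcal M$ is nonempty and compact.

The derivative of $J$ at $\beta$ in the direction $h$ is $\int_t^T(\beta_s+p_s(m))\cdot h_s\,ds$. So a minimizer satisfies $-\beta_s=p_s(m)$ almost everywhere, and we use this continuous version. Then $\mathcal K$ is the image of $\mathcal M$ under the continuous map $\beta\mapsto(m,p(m))$, so it is compact.

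By the first assertion, there is $c>0$ such that $J(\beta)-v\ge c$ whenever $\operatorname{dist}(\beta,\mathcal M)^2>\rho$. For such $\beta$, the lower bound on $J$ gives
$$
\operatorname{dist}(\beta,\mathcal M)^2\le C(1+J(\beta)-v)\le C(1+1/c)(J(\beta)-v).
$$
This proves (6). ∎

**Lemma 5.** *The following are equivalent: $\mathcal K$ is a single point $(m,\eta)$; $v$ is differentiable at $(t,x)$; $v(t,\cdot)$ is differentiable at $x$. In that case $\nabla_xv(t,x)=p_t(m)$. For each $t$, these conditions hold for almost every $x$.*

*Proof.* Joint differentiability implies differentiability in $x$. Suppose that $v(t,\cdot)$ is differentiable at $x$, and let $(m,\eta)\in\mathcal K$. The function $J(t,\cdot\,;-\eta)-v(t,\cdot)$ is nonnegative and vanishes at $x$. So (3) gives $\eta_t=p_t(m)=\nabla_xv(t,x)$. Thus all elements of $\mathcal K$ solve the Lipschitz ODE
$$
\dot m=bm-\eta,\qquad\dot\eta=-b^\top\eta-\nabla F(m)
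$$
with the same initial value, and they coincide.

Suppose now that the minimizer is unique. Write $z=(t,x)$ and $\tau=T-t$, and rescale time to $[0,1]$. The cost becomes
$$
\hat J(z;\gamma)=\tau\int_0^1\big(\tfrac12|\gamma_r|^2+F(y_r)\big)dr+G(y_1),\qquad y_r=e^{\tau rb}x+\tau\int_0^re^{\tau(r-q)b}\gamma_q\,dq,
$$
for $\gamma\in L^2([0,1];\mathbb R^d)$. The gradient $\nabla_z\hat J$ is continuous in $(z,\gamma)$ and bounded on bounded sets.

Let $z_n\to z$, and let $\gamma_n$ and $\gamma$ be minimizers at $z_n$ and $z$. Comparison with the zero control shows that $(\gamma_n)$ is bounded. Also
$$
\hat J(z_n;\gamma_n)-\hat J(z;\gamma_n)\le v(z_n)-v(z)\le\hat J(z_n;\gamma)-\hat J(z;\gamma). \tag{7}
$$
Both outer terms tend to $0$, so $\hat J(z;\gamma_n)\to v(z)$. Lemma 4 and uniqueness give $\gamma_n\to\gamma$. By the mean value theorem, both outer terms of (7) then equal $\nabla_z\hat J(z;\gamma)\cdot(z_n-z)+o(|z_n-z|)$. So $v$ is differentiable at $z$.

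Finally, the Lipschitz bound on (3) shows that $v(t,\cdot)-C|\cdot|^2$ is an infimum of concave functions. It is therefore concave, and differentiable almost everywhere. ∎

## 5. Proof of the theorem

Corollary 3 gives the assertions on (S), and Lemma 4 gives those on $\mathcal K$. From now on, constants do not depend on $N$.

**Proof of (2).** Put
$$
R_N=|\xi_N-x|+\varepsilon\|B\|_\infty+1/N,\qquad\kappa_N=(\mathbb ER_N^2)^{1/2}\longrightarrow0 .
$$
Fix a control $\beta$ and a sample point $\omega$. Use $\beta(\omega)$ to drive both the noisy state from $\xi_N$ and the deterministic state from $x$. By Gronwall's lemma, the two paths differ by at most $CR_N$, and both are bounded by $C(1+R_N+\|\beta\|)$. By (1),
$$
|F_N(y)-F(y')|\le C(1+|y|+|y'|)(|y-y'|+1/N),
$$
and likewise for $G$. Hence, path by path,
$$
|J_N(t,\xi_N;\beta)-J(\beta)|\le CR_N(1+R_N+\|\beta\|). \tag{8}
$$

Let $\beta^N=-\eta^N$ and fix $\beta^*\in\mathcal M$. Corollary 3 and (8) give
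$$
\mathbb EJ_N(t,\xi_N;\beta^N)\le\mathbb EJ_N(t,\xi_N;\beta^*)\le v+C\kappa_N. \tag{9}
$$
Since $F_N,G_N\ge-C$, this implies $\mathbb E\|\beta^N\|^2\le C$. Now (8), (9) and the Cauchy–Schwarz inequality yield
$$
0\le\mathbb E\,[J(\beta^N)-v]\le C\kappa_N. \tag{10}
$$
Apply (6) to $\beta^N(\omega)$ and take expectations. Letting $N\to\infty$ and then $\rho\to0$ gives $\mathbb E\operatorname{dist}(\beta^N,\mathcal M)^2\to0$.

For every $(m,\eta)\in\mathcal K$, the state equations and terminal conditions give
$$
\|m^N-m\|_\infty\le C(\|\eta^N-\eta\|+R_N),
$$
$$
|\eta^N_T-\eta_T|=|\nabla G_N(m^N_T)-\nabla G(m_T)|\le C(\|m^N-m\|_\infty+1/N).
$$
So $\operatorname{dist}_*(Z_N,\mathcal K)\le C(\operatorname{dist}(\beta^N,\mathcal M)+R_N)$, and (2) follows.

**Part 1.** Fix $a>0$. By (2) and Chebyshev's inequality, there are $r_N\to0$ with $\mathbb P(\operatorname{dist}_*(Z_N,\mathcal K)>r_N)\le a$ for all $N$. Each $Z_N$ has continuous paths, so its law is tight for the supremum norm, and hence for $\|\cdot\|_*$. We can therefore choose a compact set $H_N$ inside the closed $r_N$-neighbourhood of $\mathcal K$ with $\mathbb P(Z_N\in H_N)\ge1-2a$.

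The set $\mathcal K\cup\bigcup_NH_N$ is compact, because a sequence in it either has infinitely many terms in one $H_N$ or approaches $\mathcal K$. It remains compact in the coarser topology of [CD]. This proves tightness.

**Part 2.** Each of the two topologies has a bounded metric $\mathsf d$ with $\mathsf d(Z,Z')\le C\|Z-Z'\|_*$. For that of [CD], take
$$
1\wedge\|m-m'\|_\infty+\int(1\wedge|\eta-\eta'|)\,(ds+\delta_T).
$$
The function $\mathsf d(\cdot,\mathcal K)$ is bounded and continuous. So (2) gives $\mathbb E\,\mathsf d(Z,\mathcal K)=0$ for every limit point $Z$. As $\mathcal K$ is compact, $Z\in\mathcal K$ almost surely.

**Part 3.** If the minimizer is unique, then $Z_N$ converges to it by (2). So (a) is equivalent to uniqueness, and Lemma 5 gives the claim.

**Part 4.** For $t=T$ the claim is $\nabla G_N\to\nabla G$, which holds by (1). Let $t<T$, suppose that $v(t,\cdot)$ is differentiable at $x$, and take $\xi_N=x$. By Lemma 5, $\mathcal K=\{(m,\eta)\}$ and $\nabla_xv(t,x)=p_t(m)$. Taking expectations in (S) gives $u^N(t,x)=\mathbb E\,p^N_t(m^N)$. By (1) and (2),
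$$
|u^N(t,x)-\nabla_xv(t,x)|\le C\big(\mathbb E\|m^N-m\|_\infty+1/N\big)\longrightarrow0 .
$$
The statement about almost every $x$ is part of Lemma 5. ∎

**Remark.** Sections 3–5 use the dependence on $N$ only through (1) and the fact that $\varepsilon>0$ tends to $0$. With $f_N=f$, $g_N=g$ and any positive sequence $\varepsilon_N\to0$, the same proof gives the vanishing common noise theorem [CD, Theorem 10].
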